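\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bfP}{\mathbf P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calT}{\mathcal T}
\newcommand{\calG}{\mathcal G}
\newcommand{\calE}{\mathcal E}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calC}{\mathcal C}
\newcommand{\scrA}{\mathscr A}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrM}{\mathscr M}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Variational estimates for almost every exponent]
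{Variational estimates along Piatetski-Shapiro primes\\ for almost every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every $c\in(1,\infty)$ we prove $r$-variational estimates on $L^s$, $r>2$, $1<s<\infty$, for
ergodic averages and truncated Hilbert transforms along $P(p)$. Here $P$ is a polynomial of arbitrary degree
and $p$ runs over the primes of the form $\fl{n^c}$, or over more general thin sets of primes. Earlier results
required $c$ to be close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an invertible measure preserving transformation of a $\sigma$-finite measure space
$(X,\mathcal B,\mu)$, and let $P$ be a polynomial of degree $d\ge1$ with integer coefficients and $P(0)=0$.
For a set of primes $\bfP\subset\PP$ write $\bfP_N=\bfP\cap[1,N]$. We study the operators
\[
 \scrA_Nf(x)=\frac1{|\bfP_N|}\sum_{p\in\bfP_N}f\big(T^{P(p)}x\big),\qquad
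 \scrH_Nf(x)=\sum_{p\in\pm\bfP_N}f\big(T^{P(p)}x\big)\frac{\log|p|}{p\,\psi(|p|)},
\]
where $\psi$ describes the relative density of $\bfP$ in $\PP$, and an empty average is zero. The case to keep
in mind is that of the Piatetski-Shapiro primes $p=\fl{n^c}$. The quantity to be estimated is
\[
 V_r(a_N:N\in\NN)=\sup_{N_0<\dots<N_J}\Big(\sum_{j=1}^J|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r},
\]
whose finiteness implies convergence.

Pointwise ergodic theorems along the primes go back to Bourgain \cite{Bo} and Wierdl \cite{Wi}. For $\bfP=\PP$
and arbitrary $P$, variational estimates are due to Trojan \cite{Tr1}. Mirek \cite{Mi} proved pointwise
convergence along Piatetski-Shapiro primes with $c$ close to $1$. The work closest to ours is Trojan's paper
\cite{Tr}, which bounds the variations of $\scrA_N$ and $\scrH_N$ for a large class of thin sets. For
$p=\fl{n^c}$ it requires $c<16/15$ if $d=1$, $c<65/62$ if $d=2$, and $c-1=O(d^{-3})$ for large $d$. Exponential
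sums over these primes are also estimated in \cite{BF,AG,SS}, and multiple averages are treated in \cite{Mo},
always for $c$ near $1$. The sequence $\fl{p^c}$, treated for all non-integer $c>1$ by Fragkos \cite{Fg}, poses
a different problem, since no primes have to be found in a sparse set.

For an individual $c$ such a restriction is hard to avoid. The widest range in the literature for counting
the primes $\fl{n^c}$ asymptotically is $c<1.1612\ldots$, see \cite{GGL}. On the other hand, Leitmann and Wolke
\cite{LW} obtained the asymptotic formula for almost all $c\in(1,2)$, and Deshouillers \cite{De} showed that
there are infinitely many such primes for almost all $c>1$. We show that the conclusions of \cite{Tr} hold for
almost every $c\in(1,\infty)$, for all degrees at once.

\begin{definition}
A smooth function $g:[1,\infty)\to(0,\infty)$ is \emph{admissible} if $g(Mt)/g(M)\to t$ as $M\to\infty$, with
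all derivatives in $t$, locally uniformly on $(0,\infty)$.
\end{definition}

Examples are $t$ and $t\log^A(t+1)$. We always have $g(t)=t^{1+o(1)}$. For $c>1$ the function $g^c$ is
eventually increasing and convex. Its inverse, extended arbitrarily to small arguments, is denoted by
$\varphi_c$.

\begin{definition}
A function $\psi:[1,\infty)\to(0,1]$ is a \emph{$c$-width} if for large $x$ it is continuously differentiable,
$0\le-\psi'(x)\lesssim\psi(x)/x$, and $\psi(x)\ge x^{1/c-1-o(1)}$.
\end{definition}

Our sets of primes are
\[
 \bfP_\pm=\big\{p\in\PP:\{\pm\varphi_c(p)\}<\psi(p)\big\}.
\]
If $\psi(x)=\varphi_c(x+1)-\varphi_c(x)$ for large $x$, then $\bfP_-$ is the set of primes $\fl{g(n)^c}$, up to
finitely many elements. Every set considered in \cite{Tr} with $c_1>1$ and $c_2\le c_1$ has the form
$\bfP_\pm$ with $c=c_1$. We call a set of reals \emph{negligible} if it is a countable union of sets of
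Hausdorff dimension less than $1$. Such a set has Lebesgue measure zero.

\begin{maintheorem}\label{thm:A}
For every admissible $g$ there is a negligible set $E\subset(1,\infty)$ with the following property. Let
$c\in(1,\infty)\setminus E$, let $\psi$ be a $c$-width, and let $\bfP\in\{\bfP_-,\bfP_+\}$. Then for all
$d\ge1$, $1<s<\infty$, $r>2$ and $f\in L^s(X,\mu)$,
\[
 \big\|V_r(\scrA_Nf:N\in\NN)\big\|_{L^s}\le C\frac r{r-2}\|f\|_{L^s}.
\]
The constant $C$ depends only on $\bfP$, $\psi$, $d$ and $s$. The averages $\scrA_Nf$ converge almost
everywhere to the same limit as the averages over all primes.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Under the assumptions of Theorem \ref{thm:A},
\[
 \big\|V_r(\scrH_Nf:N\in\NN)\big\|_{L^s}\le C\frac r{r-2}\|f\|_{L^s}.
\]
\end{maintheorem}

Both theorems come from an exponential sum estimate in which the primes play no role. Let
$\ee(x)=e^{2\pi ix}$, and let $\calQ_d$ be the space of real polynomials of degree at most $d$.

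\begin{maintheorem}\label{thm:C}
Let $g$ be admissible and let $W:\NN\to\mathbb C$ satisfy $|W|\le1$. For every $c>1$ outside a negligible set,
and every $d$, there is $\eta>0$ such that
\[
 \sup_{Q\in\calQ_d}\Big|\sum_{n\le N}W(n)\,\ee(Q(n))\big(\ind_{\{\pm\varphi_c(n)\}<\theta}-\theta\big)\Big|
 \lesssim N^{-\eta}\big(\theta N+N^{1/c}\big)
\]
uniformly in $N\ge1$ and $\theta\in[0,1]$.
\end{maintheorem}

These are metric results, and they do not exhibit a new individual exponent. The exceptional set cannot be
removed from Theorem \ref{thm:C}, since $W$ may be the indicator function of the sequence $\fl{g(n)^c}$. We
expect Theorems \ref{thm:A} and \ref{thm:B} to hold for the primes $\fl{n^c}$ for every non-integer $c>1$, but we
do not prove this. The corresponding case of Theorem \ref{thm:C} would contain the Piatetski-Shapiro prime
number theorem for all such $c$.

For one fixed $Q$, Theorem \ref{thm:C} is a mean square estimate in $c$. The difficulty is that $Q$ may depend
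on $c$, and there are far too many polynomials for a union bound. In Section \ref{sec:2} we treat the case
$W=1$. In Section \ref{sec:3} we choose a polynomial for each $c$ and estimate the dual operator, in three
stages. First we treat phases without integer parts, by showing that they must cluster if the operator is
large. Next we restore the integer parts, at the cost of measuring the operator in certain weak seminorms.
Then we show that these seminorms control its $L^2$ norm. Section \ref{sec:4} deduces Theorems \ref{thm:A} and
\ref{thm:B}.

Several techniques are borrowed. Linearizing a supremum over polynomials and applying $TT^*$ follows Stein and
Wainger \cite{SW}. The use of nilmanifolds for integer parts and fractional powers follows \cite{BL,Fr}.
Passing to a dual function and moving differences inside it is an idea of Peluse and Prendiville \cite{PP}.
Lemma \ref{lem:pet} is Bergelson's PET induction \cite{Be}, with leading coefficients tracked as in \cite{Ts}.
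Section \ref{sec:4} follows the scheme of \cite{ZK,MTZ,Tr}.

\section{Exponential sums}\label{sec:2}

In Sections \ref{sec:2} and \ref{sec:3} we fix $g$, $d$, and a compact interval $U\subset(1,\infty)$ such that
none of $U,2U,\dots,dU$ contains an integer. Implied constants may depend on these data. So may the constant
$\eta>0$, which can decrease from line to line. We write $[H]=\{1,\dots,H\}$, $\EE$ for an average, and
$\|\cdot\|_{\RR/\ZZ}$ for the distance to $\ZZ$.

Let $M$ be a large integer and $c_0\in U$. Put $\ell=\log g(M)$, $N=g(M)^{c_0}$, and
\[
 \lambda(t)=\ell\log\frac{\log g(t)}{\ell},\qquad c(u)=c_0e^{u/\ell},\qquad x(v)=e^{\ell c(v)}.
\]
In these coordinates a change of the exponent becomes a translation:
\begin{equation}\label{eq:coord}
 g(t)^{c(u)}=x(u+\lambda(t)).
\end{equation}
The variables $u,v$ will stay bounded. As $M\to\infty$ we have $\lambda(Mt)\to\log t$ and
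$x(v)/N\to e^{c_0v}$ with all derivatives, while $c'(u)\simeq1/\log M$. In particular the numbers $jc(u)$,
$1\le j\le d$, stay in a compact subset of $\RR\setminus\ZZ$.

For $\tau\in\RR$ let $\nu_\tau$ be the uniform probability measure on $(\ZZ+\tau)\cap(M,2M]$. Then
$\bar\nu=\int_0^1\nu_\tau\,d\tau$ is normalized Lebesgue measure on $(M,2M]$. Its image under $\lambda$ has a
density $\varrho$ of total variation $O(1)$. We set
\[
 \nu^\circ_\tau=\nu_\tau-\bar\nu.
\]
All estimates are uniform in $\tau$ and $c_0$. Note that a bound for a seminorm of an integral against every
$\nu_\tau$ gives twice that bound for $\nu_\tau^\circ$.

We use three known estimates. The first is van der Corput's $k$-th derivative test
\cite[Theorem 5.13]{Ti}, in the following form. Let $1\le B\le M^A$, and let $k\ge2$ be the least integer with
$B\le M^{k-1/2}$. There is $\eta=\eta(A)>0$ such that for every interval $I$,
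\begin{equation}\label{eq:vdc}
 B^{1-\eta}\lesssim M^k|\phi^{(k)}|\lesssim B\ \text{ on }I
 \quad\Longrightarrow\quad\Big|\int_I\ee(\phi)\,d\nu_\tau\Big|\lesssim B^{-\eta}.
\end{equation}
The second is Weyl's inequality, see \cite[Proposition 4.3]{GT}. If $0<\delta<1/2$ and
$|\sum_{n\in I}\ee(\sum_{j\le d}\theta_jn^j)|\ge\delta N$ for an interval $I\subset[1,O(N)]$, then
\begin{equation}\label{eq:weyl}
 \|q\theta_j\|_{\RR/\ZZ}\le\delta^{-O(1)}N^{-j}\quad(1\le j\le d)\qquad\text{for some }1\le q\le\delta^{-O(1)}.
\end{equation}
The third is its extension to nilmanifolds by Green and Tao.

\begin{lemma}[{\cite[Theorem 2.9 and Lemma 2.8]{GT}}]\label{lem:gt}
Fix a nilmanifold $\mathsf G/\Gamma$ with a rational filtration and an adapted Mal'cev basis. Let $\gamma$ be a
polynomial sequence, $0<\delta<1/2$, and let $F$ have mean zero and Lipschitz norm $O(1/\delta)$. If
$|\EE_{n\in[L]}F(\gamma(n)\Gamma)|\ge\delta$, then there is a nonzero continuous homomorphism
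$\xi:\mathsf G\to\RR$ of size $\delta^{-O(1)}$, with $\xi(\Gamma)\subset\ZZ$, such that
$\|\xi(\gamma(n+1))-\xi(\gamma(n))\|_{\RR/\ZZ}\le\delta^{-O(1)}/L$ for $1\le n<L$.
\end{lemma}

We begin with two consequences of \eqref{eq:vdc}.

\begin{lemma}\label{lem:smooth}
Fix $n$ and $A$, and let $\kappa_1,\dots,\kappa_n$ lie in a fixed compact subset of $\RR\setminus\ZZ$. Let $p$ be a
real solution of $\prod_i(\partial-\kappa_i)p=0$ with $\|p\|:=\max_{[0,1]}|p|\le M^A$, and put
$\phi(t)=p(\log(g(t)/g(M)))$. Then for every interval $I$,
\[
 \Big|\int_I\ee(\phi)\,d\nu_\tau\Big|+\Big|\int_I\ee(\phi)\,d\bar\nu\Big|\lesssim\|p\|^{-\eta},\qquad
 \Big|\int_I\ee(\phi)\,d\nu_\tau^\circ\Big|\lesssim M^{-\eta}.
\]
If the distinct $\kappa_i$ are $\epsilon$-separated, $\epsilon\le1$, then the coefficients of $p(y)$ in the basis of
functions $y^je^{\kappa_iy}$ are $O(\epsilon^{-O(1)}\|p\|)$.
\end{lemma}

\begin{proof}
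Assume $B=\|p\|\ge1$, take $k$ as in \eqref{eq:vdc}, and put $\Phi(t)=\phi(Mt)/B$ on $[1,2]$. Any sequence of such
functions with $M\to\infty$ has a subsequence converging in $C^\infty$ to $p_\infty(\log t)$, where
$p_\infty\neq0$ solves an equation of the same type. The $k$-th derivative of the limit is $t^{-k}q(\log t)$ with
$q=\partial(\partial-1)\cdots(\partial-k+1)p_\infty$. Since no $\kappa_i$ is an integer, $q$ is again a nonzero
solution, so it has no zero of order $n$. Hence, for large $M$, we have
$\max_{0\le i<n}|\Phi^{(k+i)}|\gtrsim1$ on $[1,2]$, and each derivative of $\Phi$ is bounded. It follows that
$\{|\Phi^{(k)}|<B^{-\eta}\}$ is a union of $O(1)$ intervals of length $O(B^{-\eta/n})$. Applying \eqref{eq:vdc}
on the complement gives the first estimate.

The second estimate follows from the first if $\|p\|\ge M^{1/2}$. Otherwise $\ee(\phi)$ has total variation
$O(M^{1/2})$, and we compare the sum with the integral. For the last claim, note that $p^{(j)}(0)=O(\|p\|)$
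for $j<n$, and invert a confluent Vandermonde matrix.
\end{proof}

\begin{lemma}\label{lem:conv}
Suppose that $|f|\le1$, that $f$ is supported in an interval of length $O(1)$, and that its total variation is
$O(N^2)$. Then $\|\int f(\,\cdot\pm\lambda(t))\,d\nu_\tau^\circ(t)\|_{L^2(\RR)}\lesssim M^{-\eta}$.
\end{lemma}

\begin{proof}
We have $\int\ee(\xi\lambda)\,d\nu_\tau^\circ=O(M^{-\eta})$ for $|\xi|\le N^5$. Indeed, for $|\xi|\ge M^{1/2}$ this
follows from \eqref{eq:vdc}, and for smaller $\xi$ from comparing the sum with the integral. Since
$|\hat f(\xi)|\lesssim N^2/|\xi|$, Plancherel's theorem gives the lemma.
\end{proof}

For intervals $I\subset\RR$ and $J\subset[0,1)$ put $\chi_{I,J}(x)=\ind_I(x)\ind_J(\{x\})$.

\begin{proposition}\label{prop:weyl}
Let $x=g(t)^{c(u)}$. Uniformly in $I$, $J$ and $Q\in\calQ_d$,
\[
 \Big|\int\chi_{I,J}(x)\,\ee(Q(\fl x))\,d\nu_\tau^\circ(t)\Big|\lesssim M^{-\eta}.
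\]
In particular,
\begin{equation}\label{eq:equi}
 (\nu_\tau+\bar\nu)\{t:\{x\}\in J\}\lesssim|J|+M^{-\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Write $Q(n)=\sum\theta_jn^j$ with $|\theta_j|\le1$. We show by induction on $k=1,\dots,d$ that, for some
$\eta_k>0$, the integral is $O(M^{-\eta_k})$ whenever
\begin{equation}\label{eq:hyp}
 |\theta_j|\le M^{\eta_k}N^{k-j}\qquad\text{for all }j>k.
\end{equation}
For $k=d$ this condition is empty.

\smallskip\noindent{\bf The case $k=1$.}
By \cite{Va} there are trigonometric polynomials $V_1,V_2$ of degree $H$, with bounded coefficients, such that
$|\ind_J-V_1|\le V_2$ and $\int_0^1V_2\lesssim1/H$. Take $H$ to be a small power of $M$. Lemma \ref{lem:smooth}
then shows that $\int\chi_{I,J}(x)\ee(R(x))\,d\nu_\tau^\circ=O(M^{-\eta})$ for every $R\in\calQ_d$ with bounded
coefficients. The case $R=0$ gives \eqref{eq:equi}. Under \eqref{eq:hyp} we have $|Q'(x)|\lesssim M^{\eta_1}$. Cut
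$J$ into $O(M^{2\eta_1})$ intervals of length at most $M^{-2\eta_1}$, and on each of them replace $Q(\fl x)$ by
$Q(x-\theta)$, with $\theta$ an endpoint. We obtain the bound $O(M^{-\eta_1}+M^{2\eta_1-\eta})$, which suffices.

\smallskip\noindent{\bf The inductive step.}
Let $k\ge2$. Choose $\epsilon>0$ small in terms of $\eta_{k-1}$, then $\eta_k$ small in terms of $\epsilon$, and put
$\delta=M^{-\eta_k}$. We may assume that the integral against some $\nu_\tau$ exceeds a large multiple of $\delta$.
By \eqref{eq:equi} we can replace $\ind_J$ by an $O(1/\delta)$-Lipschitz function $\chi$ vanishing at $0$ and $1$. By
the pigeonhole principle, $\chi(\{x\})\ee(Q(\fl x))$ has average at least $2\delta$ in modulus over some block of
$L=\fl{M^{1-\epsilon}}$ consecutive points $t\in\ZZ+\tau$. Expand
\[
 Q(\fl x)=\sum_jQ^{(j)}(x)(-\{x\})^j/j!.
\]
For $j\ge k$, the function $Q^{(j)}(x)$ is $O(1/\delta)$ and varies by $O(M^{-\epsilon}/\delta)$ on the block. We
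replace it by a constant and absorb these terms into $\chi$. The remaining terms add up to $R_x(-\fl x)$, where
$R_x(y)=\sum_{j<k}Q^{(j)}(x)(-x-y)^j/j!$.

Let $\mathsf G=\calQ_{k-1}\times\RR$ be the nilpotent group with product
$(R,x)(R',x')=(R(\cdot+x')+R',x+x')$. Let $\Gamma$ be the lattice of pairs with $R\in\ZZ[y]$ and $x\in\ZZ$. The
function $F(R,x)=\chi(\{x\})\ee(R(-\fl x))$ is well defined on $\mathsf G/\Gamma$, has mean zero, and has Lipschitz
norm $O(1/\delta)$. On the block, the coordinates of $(R_x,x)$ agree within $N^{-2d}$ with Taylor polynomials in
$t$ of degree $D=O_\epsilon(1)$, and this error is negligible in $F$. The Taylor polynomials define a polynomial
sequence for the filtration in which each term of the lower central series is repeated $D$ times.

A homomorphism as in Lemma \ref{lem:gt} is an integer combination of $x$ and the coefficient of $y^{k-1}$ in $R$.
So there are integers $q_1,q_2$, not both zero and of size $\delta^{-O_\epsilon(1)}\le M^\epsilon$, such that
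\[
 \ee\big(q_1Q^{(k-1)}(x)/(k-1)!+q_2x\big)
\]
stays within $1/2$ of a unimodular constant for $M^{1-2\epsilon}$ consecutive values of $t$. Lemma
\ref{lem:smooth} now gives
\[
 |kq_1\theta_k+q_2|\le M^{O(\epsilon)}N^{-1},\qquad|q_1\theta_j|\le M^{O(\epsilon)}N^{k-1-j}\quad(j>k),
\]
where the constants in the exponents do not depend on $\epsilon$. Thus $q_1\neq0$. Subtract the rational number
$-q_2/(kq_1)$ from $\theta_k$, and expand the periodic factor $\ee(-q_2n^k/(kq_1))$ in $k|q_1|$ additive characters.
The resulting polynomials satisfy \eqref{eq:hyp} for $k-1$, because that condition does not restrict the linear
coefficient. The original integral is therefore $O(M^{\epsilon-\eta_{k-1}})=O(\delta)$.
\end{proof}

\section{Exponential sums on average over the exponent}\label{sec:3}

For a bounded function $G(u,v)$ that vanishes unless $u\in[0,1]$, and for any of our measures $\nu$, put
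\[
 \calT_\nu G(v)=\int G(v-\lambda(t),v)\,d\nu(t).
\]
This function is supported in $[0,2]$, and
\begin{equation}\label{eq:dual}
 \int f\cdot\calT_\nu G\,dv=\int_0^1\!\!\int f(u+\lambda(t))\,G(u,u+\lambda(t))\,d\nu(t)\,du.
\end{equation}
We write $\EE_m$ for integration against $\nu_\tau$ and $\calC$ for complex conjugation. For
$y=(y^0,y^1)\in[H]^K\times[H]^K$ and $\omega\in\{0,1\}^K$ let $\sigma_\omega=\sum_ly_l^{\omega_l}$. If $|\phi|\le1$, then
shifting $m$ and applying the Cauchy--Schwarz inequality $K$ times gives
\begin{equation}\label{eq:box}
 |\EE_m\phi(m)|^{2^K}\le\EE_m\EE_y\prod_\omega\calC^{|\omega|}\phi(m+\sigma_\omega)+O_K(H/M).
\end{equation}
The average over $y$ is nonnegative for each $m$.

\subsection{Phases without integer parts}
Let $a:[0,1]\to\mathbb C$ and $\beta:[0,1]\to\RR^d$ be step functions with $O(N^2)$ steps, extended by zero, with
$|a|\le1$. In this subsection
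\begin{equation}\label{eq:Greal}
 G(u,v)=a(u)\,\ee\Big(\sum_{j=1}^d\beta_j(u)\big(x(v)/N\big)^j\Big).
\end{equation}
We need an algebraic fact, which recovers a function from finitely many weighted differences.

\begin{lemma}\label{lem:grid}
For each $K\ge1$ there is a nonzero polynomial $\Delta$ in the variables $Y=(y_{l,b})$, $1\le l\le K$, $0\le b<2K$,
with the following property. For all $y_{l,b}\in[0,1]$ and all $\zeta:\{0,\dots,2K-1\}^K\to\RR$,
\[
 |\Delta(Y)\zeta(0)|\lesssim_K\max_{0\le i\le K}\ \max_{b\in[2K-1]^K}
 \Big|\sum_{\omega\in\{0,1\}^K}(-1)^{|\omega|}\zeta(\omega_1b_1,\dots,\omega_Kb_K)\Big(\sum_ly_{l,\omega_lb_l}\Big)^i\Big|.
\]
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_K$ be finite subsets, each with at least $2K$ elements, of a field of characteristic zero, and put
$\sigma=y_1+\dots+y_K$. Call a linear functional on functions on $Y_l$ \emph{balanced} if it annihilates constants.
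We claim that $\zeta$ vanishes on $\prod Y_l$ if $\zeta,\zeta\sigma,\dots,\zeta\sigma^K$ are annihilated by all tensor
products of balanced functionals.

The claim is trivial for $K=0$. For $K\ge1$, let $\mu$ be a functional in $y_K$ annihilating the polynomials of
degree less than $K$. Then $y_K^j\mu$ is balanced for $j<K$. Expanding $(\sigma-y_K)^i$ for $i<K$ shows that
$\mu(\zeta)$ satisfies the hypothesis for $K-1$, so $\mu(\zeta)=0$. Thus $\zeta$ is a polynomial of degree less than
$K$ in $y_K$, and by symmetry in every variable. On polynomials of degree less than $2K$, differentiation at a
point is represented by a balanced functional. Hence, at any point $y$,
\[
 0=\partial_1\cdots\partial_K\big(\zeta\cdot(\sigma-\sigma(y))^K\big)(y)=K!\,\zeta(y),
\]
which proves the claim.

Apply the claim over the field $\mathbb Q(Y)$. The differences of evaluations at $y_{l,0}$ and $y_{l,b}$ span the
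balanced functionals. So $\zeta\mapsto\zeta(0)$ is a linear combination over $\mathbb Q(Y)$ of the sums in the
statement, and it remains to clear denominators.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:cluster}
There is a constant $C$ such that the following holds for $\Lambda=M^\epsilon$, with $\epsilon>0$ fixed and sufficiently
small. Let $\Lambda^4\le B\le N^3$, $|\beta|\le B$ and $\Lambda^{-1/C}\le\delta\le1/\log M$. If
$\|\calT_{\nu_\tau}G\|_2\ge\delta$, then $\beta$ maps a subset of $\{a\neq0\}$ of measure at least $\delta^C$ into a cube of
side $B\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Vectors carry the maximum norm. The exponents $O(1)$ below do not depend on $C$ or $\epsilon$. Let $K\ge1$ be least
such that $\rho=(\Lambda/B)^{1/K}\ge M^{-1/2}$. Then $K=O(1)$. Also $\rho\le\Lambda^{-3}$, since $\rho=\Lambda/B$ if $K=1$ and
$\rho<M^{-1/4}$ otherwise. Put $H=\lceil\rho M\rceil$.

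\smallskip\noindent{\bf Differencing.}
Write
\[
 u=w+\lambda(m),\qquad u'=w+\lambda(m'),\qquad v=w+\lambda(m)+\lambda(m').
\]
Expanding the square gives $\delta^2\le\int_{-1}^1\EE_{m,m'}G(u,v)\overline{G(u',v)}\,dw$. We apply \eqref{eq:box} in
the variable $m$. When $m$ is replaced by $m+\sigma_\omega$, the point $u'$ is unchanged and $u$ becomes
$u_\omega=w+\lambda(m+\sigma_\omega)$. By \eqref{eq:coord}, $x(v)$ is multiplied by $(g(m+\sigma_\omega)/g(m))^{c(u')}$. For
bounded $\kappa$, Taylor's formula gives
\[
 \big(g(m+\sigma_\omega)/g(m)\big)^\kappa=\sum_{i=0}^K\pi_i(\kappa)(\sigma_\omega/M)^i+O(\rho^{K+1}).
\]
Here $\pi_i$ is a polynomial of degree $i$ with leading coefficient $(Mg'(m)/g(m))^i/i!\simeq1$. Its coefficients
are bounded, and their derivatives in $m$ are $O(1/M)$. For a real array $\Xi=(\Xi_{j,i})$ define
\[
 \Phi_\Xi(v)=\sum_{j=1}^d\sum_{i=0}^K\Xi_{j,i}\Big(\frac{x(v)}N\Big)^j\pi_i\Big(\frac{j\log x(v)}{\log g(m)}\Big).
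\]
The argument of $\pi_i$ equals $jc(u')$. Up to $O(B\rho^{K+1})=O(\Lambda^{-2})$, the alternating sums of the phases
of $G(u,v)$ and $G(u',v)$ are $\Phi_\Xi(v)$ and $\Phi_{\Xi'}(v)$, where
\begin{equation}\label{eq:Xi}
 \Xi_{j,i}=\sum_\omega(-1)^{|\omega|}\beta_j(u_\omega)(\sigma_\omega/M)^i,\qquad
 \Xi'_{j,i}=\beta_j(u')\sum_\omega(-1)^{|\omega|}(\sigma_\omega/M)^i.
\end{equation}
The array $\Xi=\Xi(w,m,y)$ does not depend on $m'$. Moreover $\Xi'_{j,i}=0$ for $i<K$, and $\Xi'_{j,K}=O(\Lambda)$. Put
\[
 f(v)=|a(u')|^{2^K}\ee(-\Phi_{\Xi'}(v)).
\]
Since $u'=v-\lambda(m)$, this is a function of $v$ alone once $m$ and $y$ are fixed. We have shown that
\begin{equation}\label{eq:S}
 \int_{-1}^1\EE_{m,y}\,|a(u_0)|\,|S|\,dw\ge\delta^{O(1)},\qquad
 S=\EE_{m'}\big(f\,\ee(\Phi_\Xi)\big)(u+\lambda(m')).
\end{equation}

\smallskip\noindent{\bf The contribution of large $\Xi$.}
Let $z=\log(g(t)/g(M))$. Then $\log x(u+\lambda(t))=c(u)(\ell+z)$, so $\Phi_\Xi(u+\lambda(t))$ is a linear combination of
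the functions $z^ie^{jc(u)z}$. Its coefficients are obtained from $\Xi$ by a bounded triangular matrix with
diagonal entries $\gtrsim(\log M)^{-K}$. Therefore
\begin{equation}\label{eq:coef}
 \text{the largest coefficient has modulus at least }|\Xi|(\log M)^{-O(1)}.
\end{equation}

Fix $w$ and $y$, and let $\phi_m(m')=\ee(\Phi_\Xi(u+\lambda(m')))$. If $|m-\tilde m|\ge M\Lambda^{-3}$, then the $2d$
exponents $jc(u)$ belonging to $m$ and $\tilde m$ are $\Lambda^{-4}$-separated. By \eqref{eq:coef} and Lemma
\ref{lem:smooth}, there is $C_1=O(1)$ such that $|\EE_{m'}\phi_m\overline{\phi_{\tilde m}}|\le1/\Lambda$ whenever, in
addition, $|\Xi(w,m,y)|>\Lambda^{C_1}$.

Now let $m$ run over a block of length about $M\Lambda^{-2}$. Since $\Xi'=O(\Lambda)$, the function
$m'\mapsto f(u+\lambda(m'))$ is independent of $m$ up to $O(1/\Lambda)$. The pairs with $|m-\tilde m|<M\Lambda^{-3}$ form a
proportion $O(1/\Lambda)$ of all pairs in the block. By the Cauchy--Schwarz inequality in $m'$, the average of
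$\ind_{|\Xi|>\Lambda^{C_1}}|S|$ over the block is $O(\Lambda^{-1/2})$. We may therefore restrict \eqref{eq:S} to
$|\Xi|\le\Lambda^{C_1}$.

\smallskip\noindent{\bf The contribution of small $\Xi$.}
Fix $m$ and $y$. The ball $|\Xi|\le\Lambda^{C_1}$ has a $\Lambda^{-1}$-net with $\Lambda^{O(1)}$ points, and Lemma
\ref{lem:conv} applies to $f\,\ee(\Phi_\Xi)$ for each of them. So, with an error
$O(\Lambda^{-1}+\Lambda^{O(1)}M^{-\eta})=O(\Lambda^{-1})$ in \eqref{eq:S}, we may replace $S$ by
\[
 \bar S(u,\Xi)=\int\big(f\,\ee(\Phi_\Xi)\big)(u+\lambda(t))\,d\bar\nu(t)=\int f(v)\,\ee(\Phi_\Xi(v))\,\varrho(v-u)\,dv.
\]
This function is $O(1)$-Lipschitz in $u$.

Let $\delta_1=\delta^{O(1)}$ be small compared with the lower bound in \eqref{eq:S}. Let $\mathcal L$ be the set of
$\Xi$ in the ball such that $|\bar S(u,\Xi)|\ge\delta_1$ for some $u\in[-1,2]$. We claim that $\mathcal L$ is covered by
$\delta^{-O(1)}$ unit balls. After halving the threshold, it suffices to consider $O(1/\delta_1)$ values of $u$, so fix
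one. By \eqref{eq:coef} and Lemma \ref{lem:smooth}, two arrays at distance at least $\delta^{-C_2}$ give functions
$\ee(\Phi_\Xi(u+\lambda(t)))$ with inner product at most $\delta_1^2/8$ in $L^2(\bar\nu)$, for a suitable $C_2=O(1)$. By the
Cauchy--Schwarz inequality, at most $8\delta_1^{-2}$ arrays separated in this way can have
$|\bar S|\ge\delta_1/2$. This proves the claim.

\smallskip\noindent{\bf Conclusion.}
The set $\mathcal L$ depends on $m$ and $y$, but not on $w$. Choose $w,\tilde w\in[-1,1]$, $m$ and $y$ uniformly and
independently. By the claim and the Cauchy--Schwarz inequality, the event
\begin{equation}\label{eq:event}
 a(u_0)\neq0,\qquad|\Xi(w,m,y)-\Xi(\tilde w,m,y)|\le2
\end{equation}
has probability at least $\delta^{O(1)}$. Put $y_{l,0}=y_l^0$, and let $y_{l,1},\dots,y_{l,2K-1}$ be independent copies of
$y_l^1$. By H\"older's inequality in each coordinate, with probability at least $\delta^{O(1)}$ the event
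\eqref{eq:event} holds for all $y^1=(y_{l,b_l})_l$, $b\in[2K-1]^K$, simultaneously. Since $\Delta$ is a fixed nonzero
polynomial, the probability that $|\Delta(Y/H)|\le t$ is $O((t+1/H)^{\eta})$. We may thus also require
$|\Delta(Y/H)|\ge\delta^{O(1)}$.

Apply Lemma \ref{lem:grid}, with nodes $Y/H$, to the functions
\[
 \zeta(b)=\beta_j\Big(w+\lambda\Big(m+\sum_ly_{l,b_l}\Big)\Big)-\beta_j\Big(\tilde w+\lambda\Big(m+\sum_ly_{l,b_l}\Big)\Big).
\]
By \eqref{eq:Xi} and \eqref{eq:event}, each sum in that lemma is at most $2(M/H)^K\le2B/\Lambda$. Hence, with probability
at least $\delta^{O(1)}$,
\[
 a(u_0)\neq0\qquad\text{and}\qquad|\beta(u_0)-\beta(\tilde w+\lambda(m+\sigma_0))|\le\delta^{-O(1)}B/\Lambda.
\]
Fixing all variables except $w$, and taking $C$ large, we obtain the lemma.
\end{proof}

\begin{proposition}\label{prop:real}
If $G$ is given by \eqref{eq:Greal} with $|\beta|\le N^2$, then $\|\calT_{\nu_\tau^\circ}G\|_2\lesssim M^{-\eta}$.
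\end{proposition}

\begin{proof}
Fix the partition into steps. Let $\mathcal N(B)$ be the supremum of the norm over all $a,\beta$ such that $\beta$ maps
$\{a\ne0\}$ into a cube of side $B$. Subtracting a constant from $\beta$ multiplies $\calT_\nu G$ by a unimodular
function, so we may assume $|\beta|\le B$. Cutting the cube into cubes of side $1/\Lambda$ and using Lemma \ref{lem:conv}, we
get
\[
 \mathcal N(\Lambda^4)\lesssim\Lambda^{-1}+\Lambda^{5d}M^{-\eta}\lesssim\Lambda^{-1},
\]
provided $\Lambda=M^\epsilon$ with $\epsilon$ small. Now let $B$ and $\delta$ be as in Lemma \ref{lem:cluster}. As long as
$\|\calT_{\nu_{\tau'}}G\|_2\ge\delta$ for some $\tau'$, remove from the support of $a$ the preimage of the cube provided by
that lemma. This can happen at most $\delta^{-C}$ times, so
\[
 \mathcal N(B)\le\delta^{-C}\mathcal N(B\Lambda^{-1/2})+2\delta.
\]
Taking $1/\delta$ to be a sufficiently small power of $M$, we see that a power saving for $B\Lambda^{-1/2}$ implies one
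for $B$. After $O(1/\epsilon)$ steps we reach $B=2N^2$.
\end{proof}

\subsection{Phases with integer parts}
Let $\calG$ be the class of functions
\[
 G(u,v)=a(u)\,\chi_{I,J}(x(v))\,\ee\big(Q_u(\fl{x(v)})\big),
\]
where $|a|\le1$, and $a$ and $u\mapsto Q_u\in\calQ_d$ are step functions on $[0,1]$ with $O(N^2)$ steps. Given
$Z_1,Z_2,\ldots\ge1$, define
\[
 \|f\|_{(s)}=\sup\Big|\int_\RR\EE_z\,f(v+z_1+\dots+z_s)\prod_{l=1}^sb_l(v,z)\,dv\Big|.
\]
Here $z_l$ is uniform on $[0,Z_l/N]$, and the supremum is over functions $|b_l|\le1$ such that $b_l$ does not depend on
$z_l$. These seminorms are translation invariant and at most $\|f\|_1$, and $\|f\|_{(0)}=|\int f|$.

\begin{proposition}\label{prop:cut}
For every $\epsilon>0$ there are $\epsilon_1,\epsilon_2,\ldots\in(0,\epsilon)$ and $\eta_0,\eta_1,\ldots>0$ such that, with
$Z_l=M^{\epsilon_l}$,
\[
 \|\calT_{\nu_\tau^\circ}G\|_{(s)}\lesssim_sM^{-\eta_s}\qquad\text{for all }s\ge0\text{ and }G\in\calG.
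\]
\end{proposition}

\begin{proof}
The case $s=0$ follows from \eqref{eq:dual} and Proposition \ref{prop:weyl}. Assume the case $s-1$, and let
$Z=Z_s=M^{\epsilon_s}$ with $\epsilon_s$ sufficiently small. Let $C_0$ be a large constant. Define $\mathfrak N$ to be the set
of $\sum\theta_jn^j\in\calQ_d$ such that
\[
 \|q\theta_j\|_{\RR/\ZZ}\le Z^{C_0}N^{1-j}\quad(2\le j\le d)\qquad\text{for some }1\le q\le Z^{C_0}.
\]
As long as some set $\{u:a(u)\ne0,\ Q_u-Q^*\in\mathfrak N\}$, $Q^*\in\calQ_d$, has measure at least $1/Z$, remove it from
the support of $a$. This splits $G$ into at most $Z$ removed pieces and a remainder.

\smallskip\noindent{\bf The estimate for the removed pieces.}
Split each piece into $Z^{O(1)}$ parts according to the rational approximations of the coefficients. On each part
$\ee(Q_u(n))=\ee(Q^{**}(n)+R_u(n))$, where $Q^{**}$ is fixed and the coefficient of $n^j$ in $R_u$ is $O(Z^{C_0}N^{1-j})$.
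Cut $J$ into intervals of length at most $Z^{-C_0-1}$, and on each of them replace $R_u(\fl x)$ by $R_u(x-\theta)$, with
$\theta$ an endpoint. This changes $G$ pointwise by $O(1/Z)$. Factors depending only on $v$ can be taken outside $\calT$.
By Proposition \ref{prop:real}, all removed pieces together contribute $O(Z^{-1}+Z^{O(1)}M^{-\eta})=O(Z^{-1})$.

\smallskip\noindent{\bf The estimate for the remainder.}
We may now assume that
\begin{equation}\label{eq:spread}
 |\{u:a(u)\ne0,\ Q_u-Q^*\in\mathfrak N\}|<1/Z\qquad\text{for every }Q^*\in\calQ_d.
\end{equation}
It suffices to bound $\calT_{\nu_\tau}G$ for every $\tau$. Put $G_h(u,v)=G(u+h,v+h)\overline{G(u,v)}$. Apply the
Cauchy--Schwarz inequality in $t,v,z_1,\dots,z_{s-1}$. This removes $b_s$ and duplicates $z_s$, so
\begin{equation}\label{eq:cs}
 \|\calT_{\nu_\tau}G\|_{(s)}^2\lesssim\EE_{z_s,z_s'}\|\calT_{\nu_\tau}G_{z_s-z_s'}\|_{(s-1)}.
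\end{equation}
Apart from an event of probability $O(Z^{-1/2})$, the number $h=z_s-z_s'$ satisfies $Z^{1/2}\le|h|N\le Z$. Fix such an
$h$. The function $D(v)=x(v+h)-x(v)$ satisfies $|D|\simeq|D'|\simeq|h|N$.

The $v\in[0,2]$ with $x(v),x(v+h)\in I$ form an interval. Cut it into $O(Z^2)$ intervals of length at most $Z^{-2}$, and on
each replace $D$ by one of its values. This changes $D$ by $O(1/Z)$, so it changes $G_h$ only for $v$ in a set of measure
$O(1/Z)$. On each interval, the conditions $\{x\},\{x+D\}\in J$ now confine $\{x\}$ to at most two intervals, on each of
which $\fl{x+D}=\fl x+b$ for a fixed integer $b=O(Z)$.

In this way $G_h$ is replaced by a sum $\tilde G$ of $O(Z^2)$ members of $\calG$, with amplitude
$a(u+h)\overline{a(u)}$ and polynomials $Q_{u+h}(\cdot+b)-Q_u$. They are supported on disjoint sets of $v$, which we call
cells. Since $|D'|\gtrsim Z^{1/2}$, the cells with a given $b$ have total measure $O(Z^{-1/2})$. The inductive hypothesis
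gives
\begin{equation}\label{eq:cont}
 \|\calT_{\nu_\tau}G_h\|_{(s-1)}\lesssim\|\calT_{\bar\nu}\tilde G\|_2+Z^{-1}+Z^2M^{-\eta_{s-1}}.
\end{equation}

Write $\zeta_0=Q_u-Q_{u'}$ and $\zeta_1=Q_{u+h}-Q_{u'+h}$. Then $\|\calT_{\bar\nu}\tilde G\|_2^2$ is at most
\[
 \iint|a(u+h)a(u'+h)|\sum_{\text{cells}}\Big|\int_{\text{cell}}\varrho(v-u)\varrho(v-u')\,
 \ee\big(\zeta_1(\fl x+b)-\zeta_0(\fl x)\big)\,dv\Big|\,du\,du',
\]
where $u,u'\in[0,1]$. By \eqref{eq:spread}, the pairs with $\zeta_1\in\mathfrak N$ contribute $O(1/Z)$. An integral over a
cell is an exponential sum in $n=\fl x$ with weights of total variation $O(1/N)$. By partial summation it is
$O(Z^{-3})$, unless $\zeta_1(\cdot+b)-\zeta_0$ satisfies \eqref{eq:weyl} with $\delta=Z^{-3}$.

Suppose that the latter happens for two values $b\ne b'$. Then $\zeta_1(\cdot+b)-\zeta_1(\cdot+b')$ also satisfies
\eqref{eq:weyl}, with larger constants. If $\zeta_1=\sum\theta_jn^j$, the coefficient of $n^{j-1}$ in this difference is
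$j(b-b')\theta_j$ plus a combination of $\theta_{j+1},\dots,\theta_d$ with integer coefficients of size $Z^{O(1)}$. Descending
from $j=d$ to $j=2$, we find that $\zeta_1\in\mathfrak N$, provided $C_0$ is large enough.

So for $\zeta_1\notin\mathfrak N$ at most one value of $b$ is exceptional, and the sum over cells is $O(Z^{-1/2})$. Hence
$\|\calT_{\bar\nu}\tilde G\|_2\lesssim Z^{-1/4}$. Together with \eqref{eq:cs} and \eqref{eq:cont}, this proves the case $s$ with
$\eta_s=\epsilon_s/8$.
\end{proof}

\subsection{Passage to the $L^2$ norm}
Fix a real $\alpha\ne0$. A family of real polynomials $p_0,\dots,p_n$, $n\ge1$, is called \emph{$D$-regular} if, for each
$i\ge1$, the difference $p_0-p_i$ is nonconstant and has leading coefficient $q_i\alpha$ with $q_i\in\ZZ$, $|q_i|\le D$.

\begin{lemma}\label{lem:pet}
For all $n,k$ there is $C$ with the following property. Let $0<\delta<1/2$ and $L\ge\delta^{-C}$. Let $p_0,\dots,p_n$ be
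$\delta^{-1}$-regular of degree at most $k$, and let each $|f_i|\le1$ be supported in an interval of length $2$. Suppose that
\[
 \Big|\EE_{j\in[L]}\int_\RR\prod_if_i(u+p_i(j))\,du\Big|\ge\delta.
\]
Then the same inequality, with $\delta^C$ in place of $\delta$, holds for a $\delta^{-C}$-regular family of at most $C$
polynomials of degree at most one, with the same $f_0$ and with other functions bounded by $1$.
\end{lemma}

\begin{proof}
Translating $u$, we may subtract any polynomial from all the $p_i$. Subtract a member for which $\deg(p_0-p_i)$ is
largest. Then one member is zero, and $p_0$ has the largest degree $D$ in the family. If $D=1$ we are done.

Otherwise apply the Cauchy--Schwarz inequality in $u$ to remove the constant members, and van der Corput's inequality
in $j$. We obtain a lower bound $\delta^{O(1)}$ for the family formed by $p_i(\cdot+h)$ and $p_i$, with $p_i$ nonconstant. Here
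$0<|h|\le\delta^{-O(1)}$, and $h$ can be chosen to avoid any $O(1)$ given values. The new distinguished member is
$p_0(\cdot+h)$, and it carries $f_0$. Its differences with the other members are $(p_0-p_i)(\cdot+h)$ for $i\neq0$, and
\[
 \big(p_0(\cdot+h)-p_0\big)+(p_0-p_i).
\]
The first summand has degree $D-1\ge1$. Its leading coefficient is $Dh$ times that of $p_0$, which lies in $\alpha\ZZ$. For
each $i$, at most one $h$ makes the leading terms of the two summands cancel. So we can make the new family
$\delta^{-O(1)}$-regular.

The new family has the same leading terms as the nonconstant members of the old one. If these terms are not all equal,
subtract a member of least degree whose leading term differs from that of $p_0$. The distinguished member still has the
largest degree. The number of distinct leading terms drops in the degree of the subtracted member, and it is unchanged
in all higher degrees. If all leading terms are equal, subtract a member as in the first paragraph, and then $D$ drops.

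In both cases the vector that counts distinct leading terms in each degree decreases lexicographically, reading from
the top degree. The size of the family at most doubles at each step. Hence the process reaches $D=1$ after $O_{n,k}(1)$
steps.
\end{proof}

\begin{proposition}\label{prop:L2}
There is $\epsilon>0$ such that $\|\calT_{\nu_\tau^\circ}G\|_2\lesssim M^{-\eta}$ for all $G\in\calG$ with $O(NM^\epsilon)$ steps.
\end{proposition}

\begin{proof}
Fix an integer $k>\max U+2$, and put $\vartheta=(\min U-1)/(k-1)$ and $\epsilon=\vartheta/(10k)$. Take $Z_l\le M^\epsilon$ from
Proposition \ref{prop:cut}. By splitting $J$ we may assume $|J|\le2^{-k}$. Let
$f=\frac12\overline{\calT_{\nu_\tau^\circ}G}$. Then $|f|\le1$, and $f$ vanishes unless $\chi_{I,J}(x(v))=1$. Its total variation is
$O(NM^\epsilon)$, so
\begin{equation}\label{eq:mod}
 \|f(\cdot+h)-f\|_1\lesssim M^{-\epsilon}\qquad\text{for }|h|\lesssim M^{-2\epsilon}/N.
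\end{equation}
Suppose that $\|f\|_2^2\ge\delta=M^{-\eta'}$, with $\eta'$ small. We show that $\|f\|_{(s)}\ge\delta^{O(1)}$ for some $s=O(1)$. This
contradicts Proposition \ref{prop:cut} if $\eta'$ is small enough.

\smallskip\noindent{\bf Removing the phases.}
By \eqref{eq:dual}, after a change of $\tau$,
\[
 \int_0^1\big|\EE_mf(u+\lambda(m))\,\ee\big(Q_u(\fl{g(m)^{c(u)}})\big)\big|\,du\ge\delta.
\]
Apply \eqref{eq:box} with $K=dk$ and $H=\lceil\delta^{-2^K-1}\rceil\le M^\epsilon$. Put $x_\omega=g(m+\sigma_\omega)^{c(u)}$. A term vanishes
unless $\{x_\omega\}\in J$ for all $\omega$. In that case the alternating sum of $\fl{x_\omega}$ over any $k$-dimensional face of
$\{0,1\}^K$ is an integer of modulus at most
\[
 2^{k-1}|J|+O(NH^kM^{-k})<1,
\]
so it is zero. Thus $\omega\mapsto\fl{x_\omega}$ is a polynomial of degree less than $k$. Then $Q_u(\fl{x_\omega})$ has degree less
than $K$ in $\omega$, and the phases cancel.

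By positivity we may extend the integral in $u$ to $\RR$. The $y$ with $\sigma_\omega=\sigma_0$ for some $\omega\neq0$ have density
$O(1/H)$. Hence, for some other $y$,
\begin{equation}\label{eq:cube}
 \Big|\EE_m\int_\RR\prod_\omega\calC^{|\omega|}f\big(u+\lambda(m+\sigma_\omega)-\lambda(m+\sigma_0)\big)\,du\Big|\ge\delta^{O(1)}.
\end{equation}

\smallskip\noindent{\bf Reduction to linear polynomials.}
Choose an integer $b$ with $b^{k-1}\simeq M^{k-3\epsilon}/N$. Then $b/M\lesssim M^{-\vartheta}$. Put $L=\lceil M^{5\epsilon}\rceil$. In
\eqref{eq:cube} replace $m$ by $m+bj$, average over $j\in[L]$, and fix $m$. Replace $\lambda$ by its Taylor polynomial of degree
$k$ at $m$. The arguments of $f$ change by
\[
 O\big(H(bL)^kM^{-k-1}\big)=O(M^{-3\epsilon}/N),
\]
which is harmless by \eqref{eq:mod}. They become $u+p_\omega(j)$, where $p_0=0$ and, for $\omega\ne0$, the polynomial $p_\omega$ has degree
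$k-1$ and leading coefficient $(\sigma_\omega-\sigma_0)\alpha$. Here
\[
 \alpha=\lambda^{(k)}(m)b^{k-1}/(k-1)!,\qquad|\alpha|\simeq M^{-3\epsilon}/N.
\]
Lemma \ref{lem:pet} now provides $1\le s=O(1)$, integers $0<|q_i|\le\delta^{-O(1)}$ and functions $|f_i|\le1$ with
\[
 \Big|\EE_{j\in[L]}\int f(u)\prod_{i=1}^sf_i(u+q_i\alpha j)\,du\Big|\ge\delta^{O(1)}.
\]

\smallskip\noindent{\bf Conclusion.}
For $z_i\in[0,Z_i/N]$ let $j_i=\fl{-z_i/(q_i\alpha)}=O(M^{4\epsilon})$. Replace $j$ by $j+\sum j_i$, at a cost $O(M^{-\epsilon})$, and
substitute $u=v-\sum q_i\alpha j_i$. The argument of $f_i$ no longer depends on $z_i$. The argument of $f$ is
$v+\sum z_i+O(M^{-2\epsilon}/N)$. Using \eqref{eq:mod}, averaging over $z$ and fixing $j$, we get $\|f\|_{(s)}\ge\delta^{O(1)}$.
\end{proof}

\subsection{The main estimate}
Let $|W|\le1$. With $x=g(t)^c$, put
\[
 \calE_{M,\tau}(c)=\sup_{Q\in\calQ_d}\sup_{I,J}\Big|\int W(\fl x)\,\chi_{I,J}(x)\,\ee(Q(\fl x))\,d\nu_\tau^\circ(t)\Big|.
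\]

\begin{theorem}\label{thm:mean}
Let $A=\max U+2$. Then $\int_U\calE_{M,\tau}(c)\,dc\lesssim M^{-\eta}$. Moreover,
$|\calE_{M,\tau}(c)-\calE_{M,\tau}(c')|\lesssim M^{-\eta}$ for $c,c'\in U$ with $|c-c'|\le M^{-A}$.
\end{theorem}

\begin{proof}
Cover $U$ by $O(\log M)$ intervals $\{c(u):0\le u\le1\}$, with various $c_0\in U$. Take $\epsilon$ from Proposition \ref{prop:L2}. If
$u$ moves by at most $M^{-\epsilon}/N$, then $x$ moves by $O(M^{-\epsilon})$. The integrand is then unchanged unless $x$ lies within
$O(M^{-\epsilon})$ of one of five points modulo $1$. By \eqref{eq:equi} the integral changes by $O(M^{-\eta})$, uniformly in $Q,I,J$.
This proves the second claim.

Now fix $I$ and $J$. By what we have just seen, up to $O(M^{-\eta})$ the supremum over $Q$ is realized by a polynomial $Q_u$ and a
unimodular factor $a(u)$ that are step functions with $O(NM^\epsilon)$ steps. By \eqref{eq:dual}, its integral over $u$ is at most
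\[
 \Big|\int W(\fl{x(v)})\,\calT_{\nu_\tau^\circ}G(v)\,dv\Big|+O(M^{-\eta}),
\]
which is $O(M^{-\eta})$ by Proposition \ref{prop:L2}. Finally, by \eqref{eq:equi} we may round the endpoints of $I/N$ and $J$ to
multiples of $M^{-\eta/5}$ at a cost $O(M^{-\eta/5})$. Summing over the $O(M^{4\eta/5})$ choices proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Every irrational $c>1$ lies in an interval $U$ with rational endpoints as in Section \ref{sec:2}. So it suffices to fix $d$
and $U$. Fix $\eta$ for which Theorem \ref{thm:mean} and \eqref{eq:equi} hold. Let $M$ run over the powers of $2$, and put
\[
 \Omega_M(c)=\sum_{1\le2^i\le M^A}2^i\int_{|\tau|\le2^{-i}}\calE_{M,\tau}(c)\,d\tau.
\]
Both estimates of Theorem \ref{thm:mean} hold for $\Omega_M$ with an extra factor $\log M$. Hence
$\{c\in U:\Omega_M(c)>M^{-\eta/2}\}$ is covered by $O(M^{A-\eta/3})$ intervals of length $M^{-A}$. The set of $c$ lying in infinitely
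many of these sets has Hausdorff dimension at most $1-\eta/(3A)$. For any other $c\in U$,
\begin{equation}\label{eq:good}
 \int_{|\tau|\le\theta}\calE_{M,\tau}(c)\,d\tau\lesssim_c(\theta+M^{-A})M^{-\eta/2}\qquad(0\le\theta\le1).
\end{equation}

Fix such a $c$. Put $N=g(M)^c$ and $\epsilon=M^{-\eta/4}$, and let $n$ run over any interval of integers contained in
$(N,g(2M)^c-1]$. The length $\Delta_n$ of $I_n=[\varphi_c(n),\varphi_c(n+\epsilon))$ is monotone in $n$, and $\Delta_n\simeq\epsilon M/N$. Let
$\chi_\tau(n)$ be $1$ if $I_n$ meets $\ZZ+\tau$, and $0$ otherwise. Taking $J=[0,\epsilon)$ in the definition of $\calE_{M,\tau}$ gives
\[
 \Big|\sum_nW(n)\,\ee(Q(n))\big(\chi_\tau(n)-\Delta_n\big)\Big|\le M\calE_{M,\tau}(c).
\]
By partial summation, the same sum with each term divided by $\Delta_n$ is $O(\epsilon^{-1}N\calE_{M,\tau}(c))$.

Integrate this over $\tau\in\Theta$, where $\Theta=[0,\theta)$ for the sign $+$ and $\Theta=(-\theta,0]$ for the sign $-$. The number
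$\Delta_n^{-1}\int_\Theta\chi_\tau(n)\,d\tau$ is the proportion of $I_n$ lying in $\ZZ+\Theta$. It equals
$\ind_{\{\pm\varphi_c(n)\}<\theta}$ unless $I_n$ meets $\ZZ+\partial\Theta$. By \eqref{eq:equi} this happens for $O(\epsilon M)$ values of $n$. So
\eqref{eq:good} yields
\[
 \Big|\sum_nW(n)\,\ee(Q(n))\big(\ind_{\{\pm\varphi_c(n)\}<\theta}-\theta\big)\Big|\lesssim_cM^{-\eta/4}(\theta N+M).
\]
We have $M=N^{1/c+o(1)}$, and only $O(1)$ integers are omitted between consecutive ranges. Summing over $M$ completes the proof.
\end{proof}

\section{Variational estimates}\label{sec:4}

Let $E$ be the union of the exceptional sets in Theorem \ref{thm:C} for $W=1$ and $W=\ind_\PP$. Fix $c\notin E$, a $c$-width
$\psi$, a sign and a degree $d$. Constants may now depend on these. Put $\mathbf S=\{n:\{\pm\varphi_c(n)\}<\psi(n)\}$.

Cut $[N,2N]$ into about $N^{\eta/2}$ equal intervals. On each of them $\theta_-\le\psi\le\theta_+$, with
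$\theta_+/\theta_-=1+O(N^{-\eta/2})$ and $\theta_-N\ge N^{1/c-o(1)}$. Write $\ind_\theta(n)=\ind_{\{\pm\varphi_c(n)\}<\theta}$. Then
\[
 |\ind_{\mathbf S}/\psi-\ind_{\theta_-}/\theta_-|\le\ind_{\theta_+}/\theta_--\ind_{\theta_-}/\theta_+.
\]
We sum the right-hand side by Theorem \ref{thm:C} with $W=1$ and $Q=0$, and apply the same theorem to $\ind_{\theta_-}$. For both
choices of $W$ we obtain, with a smaller $\eta$,
\[
 \sup_{Q\in\calQ_d}\Big|\sum_{n\le N}W(n)\,\ee(Q(n))\Big(\frac{\ind_{\mathbf S}(n)}{\psi(n)}-1\Big)\Big|\lesssim N^{1-\eta}.
\]
Let $w(p)=\log p/\psi(p)$ and $\Psi_N=\sum_{p\in\bfP_N}w(p)$. The case $W=\ind_\PP$ and partial summation give
\begin{equation}\label{eq:primes}
 \sum_{p\in\bfP_N}w(p)\,\ee(Q(p))=\sum_{p\le N}\ee(Q(p))\log p+O(N^{1-\eta}),
\end{equation}
uniformly in $Q\in\calQ_d$. In particular $\Psi_N\simeq N$ for large $N$. The case $W=1$ gives
\begin{equation}\label{eq:mass}
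 \Psi_{N'}-\Psi_N\lesssim(N'-N+N^{1-\eta})\log(2N)\qquad\text{for }N\le N'\lesssim N.
\end{equation}

Define the weighted averages
\[
 \scrM_Nf(x)=\frac1{\Psi_N}\sum_{p\in\bfP_N}w(p)f\big(T^{P(p)}x\big).
\]
Let $\scrM_N^\PP$ and $\scrH_N^\PP$ be the operators corresponding to $\bfP=\PP$ and $\psi=1$. By \cite[Theorem C]{Tr1}, for
$1<s<\infty$ and $r>2$,
\begin{equation}\label{eq:all}
 \big\|V_r(\scrM_N^\PP f:N\in\NN)\big\|_{L^s}+\big\|V_r(\scrH_N^\PP f:N\in\NN)\big\|_{L^s}\le C_{s,d}\frac r{r-2}\|f\|_{L^s}.
\end{equation}

\begin{theorem}\label{thm:diff}
Let $D_N$ be either $\scrM_N-\scrM_N^\PP$ or $\scrH_N-\scrH_N^\PP$. Then for $1<s<\infty$,
\[
 \big\|V_2(D_Nf:N\in\NN)\big\|_{L^s}\lesssim_s\|f\|_{L^s},
\]
uniformly in the coefficients of $P$.
\end{theorem}

\begin{proof}
Let $N_k=k^b$, where $b\ge1/\eta$ is an integer. Apply \eqref{eq:primes} with $Q(n)=\xi P(\pm n)$, $\xi\in\RR$. By partial summation
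and the spectral theorem,
\[
 \|D_{N_{k+1}}-D_{N_k}\|_{L^2\to L^2}\lesssim k^{-b\eta}.
\]
Summing the absolute values of the coefficients and using \eqref{eq:mass}, we also get
\begin{equation}\label{eq:short}
 \sum_{N_k\le N<N_{k+1}}\|D_{N+1}-D_N\|_{L^q\to L^q}\lesssim k^{-1}\log(2k)\qquad(1\le q\le\infty).
\end{equation}
If $b$ is large in terms of $s$, interpolation gives $\|D_{N_{k+1}}-D_{N_k}\|_{L^s\to L^s}\lesssim k^{-2}$. Put $q=\min\{2,s\}$.
Splitting into long and short variations, we have
\[
 V_2(D_Nf:N\in\NN)\lesssim\sum_k|D_{N_{k+1}}f-D_{N_k}f|
 +\Big(\sum_k\Big(\sum_{N_k\le N<N_{k+1}}|D_{N+1}f-D_Nf|\Big)^q\Big)^{1/q}.
\]
The first term has $L^s$ norm $O(\|f\|_{L^s})$. So does the second, by Minkowski's inequality and \eqref{eq:short}, because
$1<q\le s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:diff} and \eqref{eq:all} give Theorem \ref{thm:B}, and also the variational estimate for $\scrM_N$. By
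\eqref{eq:primes} and interpolation, $\scrM_N-\scrM_N^\PP\to0$ in operator norm on $L^s$. So $\scrM_Nf$ and $\scrM_N^\PP f$ have the same
limit almost everywhere.

It remains to remove the weights, as in \cite[Proposition 5.2]{MTZ}. Write $\bfP=\{p_1<p_2<\cdots\}$ and $w_i=w(p_i)$. Changing
finitely many weights does not affect \eqref{eq:primes} or \eqref{eq:mass}, so we may assume that $w_i$ is nondecreasing. By
partial summation,
\[
 \scrA_{p_n}=\frac1n\sum_{i<n}\Big(\frac1{w_i}-\frac1{w_{i+1}}\Big)\Psi_{p_i}\scrM_{p_i}+\frac{\Psi_{p_n}}{nw_n}\scrM_{p_n}.
\]
This is a convex combination. For each fixed $i$, the total weight of its first $i$ terms decreases to zero as $n$ grows. Hence
$\scrA_{p_n}=\int_0^1\scrM_{N(n,t)}\,dt$, where $N(n,t)$ is nondecreasing in $n$ and tends to infinity for each $t>0$. It follows
that $V_r(\scrA_Nf)\le V_r(\scrM_Nf)$ pointwise, and that the two sequences have the same limit. The same argument applies to
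$\bfP=\PP$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} Y. Akbal and A. M. G\"ulo\u glu, \emph{Waring--Goldbach problem with Piatetski-Shapiro primes},
arXiv:1607.08745.

\bibitem{BF} A. Balog and J. Friedlander, \emph{A hybrid of theorems of Vinogradov and Piatetski-Shapiro},
Pacific J. Math. \textbf{156} (1992), 45--62.

\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Distribution of values of bounded generalized polynomials},
Acta Math. \textbf{198} (2007), 155--230.

\bibitem{Bo} J. Bourgain, \emph{An approach to pointwise ergodic theorems}, Geometric Aspects of Functional
Analysis, Springer, 1988, 204--223.

\bibitem{De} J.-M. Deshouillers, \emph{Nombres premiers de la forme $[n^c]$}, C. R. Acad. Sci. Paris S\'er. A
\textbf{282} (1976), 131--133.

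\bibitem{Fg} A. Fragkos, \emph{Pointwise ergodic theorems along $\lfloor p^c\rfloor$ for every $c>1$},
arXiv:2611.02465.

\bibitem{Fr} N. Frantzikinakis, \emph{Equidistribution of sparse sequences on nilmanifolds}, J. Anal. Math.
\textbf{109} (2009), 353--395.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds},
Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{GGL} L. Guo, V. Z. Guo and L. Lu, \emph{The Piatetski-Shapiro prime number theorem}, arXiv:2505.10391.

\bibitem{LW} D. Leitmann and D. Wolke, \emph{Primzahlen der Gestalt $[f(n)]$}, Math. Z. \textbf{145} (1975), 81--92.

\bibitem{Mi} M. Mirek, \emph{$\ell^p(\ZZ)$-boundedness of discrete maximal functions along thin subsets of primes
and pointwise ergodic theorems}, Math. Z. \textbf{279} (2015), 27--59.

\bibitem{MTZ} M. Mirek, B. Trojan and P. Zorin-Kranich, \emph{Variational estimates for averages and truncated
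singular integrals along the prime numbers}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5403--5423.

\bibitem{Mo} H. Mousavi, \emph{Polynomial configurations and pointwise averages along Piatetski--Shapiro primes},
arXiv:2611.04575.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math.
\textbf{238} (2024), 865--903.

\bibitem{SS} X. Shao and Y.-C. Sun, \emph{Linear equations in Piatetski-Shapiro primes}, arXiv:2605.18676.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res.
Lett. \textbf{8} (2001), 789--800.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.

\bibitem{Tr1} B. Trojan, \emph{Variational estimates for discrete operators modeled on multi-dimensional polynomial
subsets of primes}, arXiv:1803.05406.

\bibitem{Tr} B. Trojan, \emph{Variational estimates for operators over some thin subsets of primes},
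arXiv:1803.05692.

\bibitem{Ts} K. Tsinas, \emph{Joint ergodicity of Hardy field sequences}, Trans. Amer. Math. Soc. \textbf{376}
(2023), 3191--3263.

\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12}
(1985), 183--216.

\bibitem{Wi} M. Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J. Math. \textbf{64}
(1988), 315--336.

\bibitem{ZK} P. Zorin-Kranich, \emph{Variation estimates for averages along primes and polynomials}, J. Funct. Anal.
\textbf{268} (2015), 210--238.

\end{thebibliography}

\end{document}
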